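\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\let\scr=\mathcal
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\red}{\mathrm{red}}
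\newcommand{\dg}{\mathrm{deg}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ul}{\underline}
\newcommand{\ph}{\mathord-}
\newcommand{\el}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic extended powers and homogeneous functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define cross effects, indexed by finite étale covers, for endofunctors of motivic spectra. We prove that the resulting $\infty$-category of $n$-homogeneous functors is equivalent to that of free motivic $\Sigma_n$-spectra. The equivariant model for motivic extended powers, due to Bachmann, Elmanto and Heller, is the value of this equivalence on the unit. As applications, we describe all natural transformations out of an extended power and, when $2$ is invertible, identify reduced quadratic functors with genuine motivic $\Sigma_2$-spectra.
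\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Bachmann, Elmanto and Heller \cite{BEH} define the $n$-th motivic extended power of a motivic spectrum $E$ as a motivic colimit of the norms $p_\otimes p^*E$, taken over all finite étale covers $p$ of degree $n$. Their main theorem \cite[Corollary 6.11]{BEH} is the equivariant formula
\begin{equation}\label{eq:BEH}
D_n^\mot(E)\simeq (E^{\wedge\ul n})_{\hh\Sigma_n}.
\end{equation}
We show that this formula is a special case of a classification theorem. \emph{Every} homogeneous functor of degree $n$ has a model of this shape, with a coefficient which is a free motivic $\Sigma_n$-spectrum. The coefficient is unique, and natural transformations are the same as maps of coefficients.

Fix a base scheme $S$. By a \emph{motivic functor} we mean a morphism
\[ F:\SH(\ph)\to\SH(\ph) \]
of presheaves of $\infty$-categories on smooth $S$-schemes. If $p:Y\to X$ is finite étale of degree $n$, we think of $E\in\SH(Y)$ as a twisted $n$-tuple of spectra over $X$, and of $p_\sharp E$ as its sum. We shall split off from $F(p_\sharp E)$ the summand
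\[ \cro_nF(E)\in\SH(X) \]
which involves all $n$ entries, and call it the $n$-th \emph{cross effect}. The functor $F$ is \emph{polynomial of degree $\le n$} if it preserves sifted colimits, both ordinary and motivic (Definition \ref{def:continuous}), and $\cro_mF=0$ for all $m>n$. It is \emph{$n$-homogeneous} if in addition it has no nonzero maps to polynomial functors of lower degree.

\begin{example}
The functor $D_n^\mot$ is $n$-homogeneous, and its $n$-th cross effect is the norm $p_\otimes$. The generalized powers $D^\mot_{\scr X}$ of \cite{BEH}, for any presheaf $\scr X$ over $B_\et\Sigma_n$, are also $n$-homogeneous.
\end{example}

\begin{example}\label{ex:intro-exact}
The cofiber of $D_2^\naive\to D_2^\mot$ preserves all colimits in each $\SH(X)$, so it is linear in the sense of ordinary functor calculus. In our sense it is $2$-homogeneous, and it is not zero in general; see Example \ref{ex:exact}.
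\end{example}

\begin{example}
If $2$ is invertible on $S$, then $E\mapsto (E^{\wedge\ul 2})^{\Sigma_2}$ is polynomial of degree $\le2$. It is an extension of the identity by $D_2^\mot$.
\end{example}

\subsection{Why finite étale cross effects?}
Cross effects go back to Eilenberg and Mac Lane \cite{EM}. Goodwillie used them to show that the finitary $n$-homogeneous endofunctors of spectra are those of the form $E\mapsto(A\wedge E^{\wedge n})_{h\Sigma_n}$ \cite{Goodwillie}; see also \cite[\S6.1]{HA}. Glasman described all $n$-excisive functors as Mackey functors \cite{Glasman}, which for reduced quadratic functors gives genuine $\Sigma_2$-spectra. Barthel, Hilman and Konovalov develop this picture further \cite{BHK}. The theorems of Goodwillie and Glasman are the models for ours, and we follow Goodwillie's strategy of passing through functors of $n$ variables.

In motivic homotopy theory, polynomiality has been studied one category $\SH(X)$ at a time. Norms are polynomial in this sense \cite[Proposition 5.25]{BH}. It follows that $D_n^\mot$ is $n$-excisive, and the ordinary cross effect of $D_2^\mot$ is the smash product \cite[\S5]{BEH}. By Example \ref{ex:intro-exact}, the ordinary cross effect cannot distinguish $D_2^\mot$ from $D_2^\naive$. The missing information lives on covers that do not split.

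There are related developments in equivariant and parametrized homotopy theory. Dotto constructs an equivariant calculus and classifies its strongly homogeneous functors \cite{Dotto}, and Hilman and Linskens construct parametrized excisive approximations \cite{HL}. Our motivic sifted colimits adapt the parametrized sifted colimits of Shah \cite{Shah}. Our characterization of the norm is in the spirit of the distributive functors of \cite{NS,HJS}. To our knowledge, neither these papers nor later work using motivic extended powers \cite{BEH2,Bachmann,Balderrama,BHop} contains a classification of motivic functors.

\subsection{Equivariant motivic homotopy theory}
Write $\SH^{\Sigma_n}(S)[\scr F_\triv]$ for the $\infty$-category of free motivic $\Sigma_n$-spectra. Such a spectrum amounts to a compatible family of objects of $\SH(X)$, one for each cover $Y\to X$ of degree $n$ (Proposition \ref{prop:free}). The objects $\cro_nF(\1_Y)$ form such a family, which we denote by $\partial_nF$. Here is our main result.

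\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:free}]\label{thm:intro}
Let $S$ be a quasi-compact quasi-separated scheme and $n\ge1$.
\begin{enumerate}
\item The assignment
\[ A\longmapsto D_A=\big(A\wedge(\ph)^{\wedge\ul n}\big)_{\hh\Sigma_n} \]
is an equivalence from $\SH^{\Sigma_n}(S)[\scr F_\triv]$ to the $\infty$-category of $n$-homogeneous motivic functors. Its inverse is $\partial_n$, and it sends $\Sigma^\infty_+\EE\Sigma_n$ to $D_n^\mot$.
\item Every polynomial functor $F$ of degree $\le n$ fits into a natural cofiber sequence
\[ (\partial_nF\wedge E^{\wedge\ul n})_{\hh\Sigma_n}\to F(E)\to P_{n-1}F(E), \]
where $F\to P_{n-1}F$ is the initial map to a polynomial functor of degree $\le n-1$.
\end{enumerate}
\end{theorem}

The last clause of (1) is \eqref{eq:BEH}. We do not assume that $n!$ is invertible. In degree two, and away from characteristic two, we can also drop both freeness and homogeneity.

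\begin{theorem}[Theorem \ref{thm:quadratic}]
Suppose that $2$ is invertible on $S$. Then
\[ A\longmapsto\big(A\wedge(\ph)^{\wedge\ul2}\big)^{\Sigma_2} \]
is an equivalence from $\SH^{\Sigma_2}(S)$ to the $\infty$-category of polynomial functors $F$ of degree $\le2$ with $F(0)=0$.
\end{theorem}

\subsection{The classification in practice}
The proof gives extended powers a universal property. For any motivic functor $F$ which preserves ordinary sifted colimits, polynomial or not, Proposition \ref{prop:maps} computes $\Map(D_A,F)$ from the values of $\cro_nF$ on negative spheres. In particular it computes the extensions between the layers of a polynomial functor. It also shows that the spectrum of operations of \cite{BEH2} classifies all natural transformations $\id\to R\wedge D_2^\mot$ (Remark \ref{rmk:ops}). Between extended powers we find
\[ \Map(D_n^\mot,D_n^\mot)\simeq\Map(\Sigma^\infty_+B_\et\Sigma_n,\1)\qquad\text{and}\qquad\Map(D_m^\mot,D_n^\mot)\simeq*\quad\text{for }m>n; \]
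see Corollary \ref{cor:endos}. Thus the homotopy classes of equivalences \eqref{eq:BEH} of motivic functors form a torsor under the units in the zeroth stable cohomotopy ring of $B_\et\Sigma_n$.

\subsection{Organization}
In \S\ref{sec:functors} we construct extended powers with coefficients and show that they preserve motivic sifted colimits. In \S\ref{sec:cross} we define cross effects and compute those of extended powers. In \S\ref{sec:norm} we establish a universal property of the norm. In \S\ref{sec:class} we prove the classification, with coefficients in $\SH(B_\et\Sigma_n)$. Equivariant motivic spectra enter only in \S\ref{sec:equiv}, where we translate the classification and treat quadratic functors. Appendix \ref{app} contains two categorical lemmas.

\subsection{Notation and conventions}
Schemes are quasi-compact and quasi-separated. We write $\Sm_S$ for the category of smooth quasi-projective $S$-schemes, so that Weil restrictions $R_p$ along finite étale maps exist. Nothing is lost, because $\SH$ is a Zariski sheaf. The category $\Sm_{S+}$ has objects $U_+=U\amalg S$ and pointed $S$-morphisms; we denote its object $S_+$ by $\1$. Subscripts denote base change, and base changes of $p$ are often still called $p$. We put $T=\mathbb A^1/(\mathbb A^1\setminus0)$ and $\Sigma^{\infty-j}=T^{-j}\wedge\Sigma^\infty$. ``Cofinal'' refers to colimits, so right adjoints are cofinal. Functor categories are formed in a large enough universe.

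We use the following properties of $\SH$.
\begin{itemize}
\item[(S1)] Pullbacks preserve colimits. For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ which satisfies base change and the projection formula.
\item[(S2)] Let $q:X'\to X$ be finite étale. Maps $q_\sharp M\to q_*M$ correspond to maps $\pr_1^*M\to\pr_2^*M$ over $X'\times_XX'$. The map which is the identity over the diagonal and zero over its complement corresponds to an equivalence \cite[Theorem 6.9]{Hoyois}, \cite[Example 4.5]{BEH}.
\item[(S3)] For $p:Y\to X$ finite étale, the norm $p_\otimes:\SH(Y)\to\SH(X)$ is symmetric monoidal, preserves sifted colimits, and commutes coherently with base change. Let $g:U\to Y$ be smooth, let $r:R=R_pU\to X$ be its Weil restriction, and let $s:Y_R\to U$ be the universal section. For $E\in\SH(U)$, the map $s^*E\to s^*g^*g_\sharp E=(g_\sharp E)_R$ induces an equivalence
\[ r_\sharp p_\otimes s^*E\to p_\otimes g_\sharp E \]
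\cite[\S\S4--6]{BH}. We keep the notation $R,r,s$ whenever $p$ and $g$ are given.
\end{itemize}

\section{Motivic functors: definition and first properties}\label{sec:functors}
In this section we define the functors $D_A$ as motivic colimits and prove their basic continuity property. We abbreviate $B_n=B_\et\Sigma_n$ and view it as the presheaf of finite étale covers of degree $n$. We write $\pi:B_n\to S$ for the projection.

\subsection{Functors over a presheaf}
Let $\scr X$ be a presheaf of spaces on $\Sm_S$, with category of elements $\el\scr X$. An \emph{$\scr X$-category} is a functor $(\el\scr X)^\op\to\widehat{\Cat}_\infty$, and an \emph{$\scr X$-functor} is a natural transformation of such. The $\scr X$-functors $\scr C\to\scr D$ form an $\infty$-category $\Fun_{\scr X}(\scr C,\scr D)$, namely that of cartesian functors between the associated cartesian fibrations. Motivic functors are the objects of $\Fun_S(\SH,\SH)$.

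Suppose that the components of an $\scr X$-functor have left (or right) adjoints which commute with base change. Then these form an adjoint $\scr X$-functor, and we obtain adjunctions on functor categories by pre- and postcomposition \cite[\S7.3.2]{HA}. The $\infty$-category $\Fun_{\scr X}(\scr C,\SH)$ is stable and has small colimits. Colimits and equivalences in it are determined objectwise. We put
\[ \SH(\scr X)=\Fun_{\scr X}(*,\SH)=\lim_{X\to\scr X}\SH(X). \]
The next lemma is a version with parameters of the motivic Kan extensions of \cite[\S4]{BEH}.

\begin{lemma}\label{lem:adjoints}
Let $\alpha:\scr X'\to\scr X$ be a map of presheaves and $\scr C$ an $\scr X$-category. Consider the restriction functor $\alpha^*:\Fun_{\scr X}(\scr C,\SH)\to\Fun_{\scr X'}(\scr C,\SH)$. Below, $X\in\el\scr X$ and $c\in\scr C(X)$.
\begin{enumerate}
\item If $\alpha$ is finite étale, then $\alpha^*$ has a left adjoint $\alpha_\sharp$ and a right adjoint $\alpha_*$. Writing $q:X'\to X$ for the pullback of $\alpha$, we have $(\alpha_\sharp M)(c)=q_\sharp M(c_{X'})$ and $(\alpha_*M)(c)=q_*M(c_{X'})$.
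\item If $\scr X$ is $S$ or $B_n$, then $\alpha^*$ has a left adjoint, given by
\[ (\alpha_\sharp M)(c)=\colim_{V\in\int\scr X'}(X\times_{\scr X}V\to X)_\sharp\, M(c_{X\times_{\scr X}V}). \]
\end{enumerate}
\end{lemma}
\begin{proof}
The right Kan extension of $\SH$ along $\el\scr X'\to\el\scr X$ is the $\scr X$-category $X\mapsto\SH(X\times_{\scr X}\scr X')$. Hence $\alpha^*$ identifies with postcomposition with the $\scr X$-functor
\[ \SH(X)\to\SH(X\times_{\scr X}\scr X'). \]
In case (1) this is $q^*$, and both of its adjoints commute with base change by (S1) and (S2). In case (2) we have $X\times_{\scr X}\scr X'=\colim_VX\times_{\scr X}V$. Each $X\times_{\scr X}V$ is finite étale over $X\times_SV$, hence smooth over $X$. So the left adjoint is the displayed colimit, and it commutes with base change by (S1).
\end{proof}

\subsection{Extended powers with coefficients}
For an $S$-category $\scr C$, let $\scr C^{\ul n}$ be the $B_n$-category $(p:Y\to X)\mapsto\scr C(Y)$. The functors $p^*$, $p_\sharp$ and $p_\otimes$ are the components of $B_n$-functors
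\[ \Delta:\SH\to\SH^{\ul n},\qquad\nabla:\SH^{\ul n}\to\SH,\qquad N:\SH^{\ul n}\to\SH, \]
and $\nabla$ is left adjoint to $\Delta$.

\begin{definition}
For $A\in\SH(B_n)$ we put
\[ N_A=A\wedge N\qquad\text{and}\qquad D_A=\pi_\sharp(N_A\circ\Delta)\in\Fun_S(\SH,\SH). \]
\end{definition}

For any motivic functor $F$, the two adjunctions give
\begin{equation}\label{eq:adj}
\Map(D_A,F)\simeq\Map(N_A,F\circ\nabla).
\end{equation}
Let $\eta:N_A\to D_A\circ\nabla$ correspond to the identity of $D_A$. For $X\in\Sm_S$, the restriction of $D_A$ to $\Sm_X$ is given by the same construction over the base $X$. Indeed, the functor $V\mapsto X\times_SV$ between the two indexing categories is a right adjoint.

\begin{example}\label{ex:generalized}
By the colimit formula in Lemma \ref{lem:adjoints}(2), $D_\1$ is the functor $D_n^\mot$ of \cite[Definition 5.6]{BEH}. More generally, for any $\alpha:\scr X\to B_n$ the projection formula gives
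\[ D^\mot_{\scr X}=\pi_\sharp\alpha_\sharp\alpha^*(N\circ\Delta)\simeq D_{\alpha_\sharp\1}. \]
\end{example}

\subsection{Motivic sifted colimits}
Let $X\in\Sm_S$, let $I:\Sm_X^\op\to\Cat_\infty$ be a functor, and let $\el I\to\Sm_X$ be its cartesian fibration. A \emph{diagram over $X$} is a transformation $d:I\to\SH$. Its motivic colimit is
\[ \colim_Id=\colim_{(V,i)\in\int I}(V\to X)_\sharp\,d(i)\in\SH(X). \]
This commutes with pullback along smooth maps $X'\to X$, by (S1) and because the base change functor $\el I\to\el I|_{X'}$ is a right adjoint.

\begin{definition}\label{def:continuous}
We call $I$ \emph{sifted} if it takes finite coproducts to products and $I(V)\to I(W)$ is cofinal for every finite étale map $W\to V$. A motivic functor $F$ is \emph{continuous} if for every $X\in\Sm_S$:
\begin{enumerate}
\item the functor $F:\SH(X)\to\SH(X)$ preserves sifted colimits;
\item the map $\colim_IFd\to F(\colim_Id)$ is an equivalence for every diagram $d$ over $X$ with $I$ sifted.
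\end{enumerate}
\end{definition}

Continuous functors are closed under colimits and desuspension. We will use condition (2) through the following resolution of a smooth scheme by finite étale ones.

\begin{example}\label{ex:resolution}
Let $U\in\Sm_X$. Let $I_U(V)$ be the category of finite étale $V$-schemes $W$ equipped with an $X$-morphism $W\to U$. For $V'\to V$ finite étale, the functor $I_U(V)\to I_U(V')$ is right adjoint to the forgetful functor. Hence $I_U$ is sifted. The functor
\[ \el I_U\to(\Sm_X)_{/U},\qquad(V,W)\mapsto W \]
is right adjoint to $W\mapsto(W,W)$, and its target has the final object $U$. Hence, for each $j$, the maps $W\to U$ exhibit $\Sigma^{\infty-j}U_+$ as the motivic colimit of the diagram $W\mapsto\Sigma^{\infty-j}W_+$.
\end{example}

The next proof extends the argument of \cite[Proposition 3.14]{BEH} to diagrams indexed by categories.

\begin{proposition}\label{prop:continuous}
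For every $A\in\SH(B_n)$, the functor $D_A$ is continuous.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:adjoints}(2), $D_A$ is a colimit of functors $E\mapsto f_\sharp(A'\wedge p_\otimes p^*f^*E)$ with $f$ smooth and $p$ finite étale. These preserve ordinary sifted colimits. The operations $f^*$, $A'\wedge\ph$ and $f_\sharp$ commute with motivic colimits by (S1), and restrictions of a sifted $I$ are sifted. It remains to treat $p_\otimes p^*$.

Let $p:Y\to X$ be finite étale, and let $d:I\to\SH$ be a diagram over $X$ with $I$ sifted and colimit $c$. Put $J(V)=I(Y_V)$. We claim that the two functors
\[ \el I\to\el J,\quad(V,i)\mapsto(V,p^*i),\qquad\qquad\el I|_Y\to\el J,\quad(U,i)\mapsto(R_pU,s^*i) \]
are cofinal. The second is right adjoint to $(V,j)\mapsto(Y_V,j)$. For the first, fix $(V,j)$. The inclusion $I(V)_{j/}\subset(\el I)_{(V,j)/}$ has a right adjoint, given by pullback to $V$, and $I(V)_{j/}$ is weakly contractible because $I$ is sifted. This proves the claim.

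We obtain equivalences
\[
\colim_Ip_\otimes p^*d\ \simeq\colim_{(V,j)\in\int J}(V\to X)_\sharp p_\otimes d(j)\ \simeq\colim_{(U,i)\in\int I|_Y}r_\sharp p_\otimes s^*d(i)\ \simeq\colim_{(U,i)\in\int I|_Y}p_\otimes(U\to Y)_\sharp d(i),
\]
the last by (S3). All of them are compatible with the canonical maps to $p_\otimes p^*c$. The category $\el I|_Y$ has finite coproducts, so it is sifted. Hence the last term is $p_\otimes(\colim_{I|_Y}d)=p_\otimes p^*c$.
\end{proof}

\section{Cross effects}\label{sec:cross}
In this section we use (S2) to obtain a finite étale version of the Eilenberg--Mac Lane decomposition.

\subsection{Multireduced functors}
Let $\scr C$ be one of the $S$-categories $\SH$ and $\Sm_+$, and fix a map $\scr X\to B_n$. An \emph{$n$-variable functor} is an $\scr X$-functor $L:\scr C^{\ul n}\to\SH$. Thus every $X\to\scr X$, with associated cover $p:Y\to X$, gives a functor $L:\scr C(Y)\to\SH(X)$.

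A clopen subscheme $Z\subset Y$ gives a splitting $\scr C(Y)=\scr C(Z)\times\scr C(Y\setminus Z)$. Write $e_Z$ for the endofunctor $(E,E')\mapsto(E,0)$. There are natural maps $e_Z\to\id\to e_Z$ whose composite is the identity. If $Z\subset Y_V$ for some $V\to X$, we abbreviate $e_Z(E_V)$ to $e_ZE$.

\begin{definition}
A \emph{face} of $p$ is a smooth map $t:V\to X$ together with a clopen $Z\subset Y_V$ whose degree over $V$ is everywhere less than $n$. For $E\in\scr C(Y)$, a face determines maps
\[ \iota_Z:t_\sharp L(e_ZE)\to L(E)\qquad\text{and}\qquad\kappa_Z:t^*L(E)\to L(e_ZE). \]
We call $L$ \emph{multireduced} if $L(e_ZE)=0$ for all $X\to\scr X$, all $E$ and all faces. A map $a:K\to L(E)$ in $\SH(X)$ is \emph{degenerate} if it factors through some $\iota_Z$. It is \emph{primitive} if $\kappa_Z\circ t^*a=0$ for all faces.
\end{definition}

\begin{example}
The functors $N_A$ are multireduced. This is (S3) for $Z\to Y_V$, whose Weil restriction is empty.
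\end{example}

\begin{proposition}\label{prop:split}
Let $L$ be an $n$-variable functor.
\begin{enumerate}
\item There is a splitting $L\simeq L^\red\oplus L^\dg$ such that $L^\red$ is multireduced and
\[ \Map(L^\dg,L')\simeq*\simeq\Map(L',L^\dg) \]
for all multireduced $L'$. Hence $L\mapsto L^\red$ is both left and right adjoint to the inclusion of multireduced functors.
\item A map $K\to L(E)$ is degenerate if and only if its component in $L^\red(E)$ vanishes. It is primitive if and only if its component in $L^\dg(E)$ vanishes.
\item If $L(E)\simeq K'\oplus K''$, where the first inclusion is primitive and the second is degenerate, then $K'$ is the summand $L^\red(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Say that $L$ is \emph{$k$-reduced} if $L(e_ZE)=0$ whenever $Z$ has degree everywhere less than $k$. Every functor is $0$-reduced, and $n$-reduced means multireduced. Starting from $L_0=L$, we construct splittings $L_k\simeq C_k\oplus L_{k+1}$ for $k<n$, in which $L_k$ is $k$-reduced.

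Let $\alpha:\scr X_k\to\scr X$ classify clopen subschemes of degree $k$ of the cover. This map is finite étale. Write $q_k:X_k\to X$ for its pullback to $X$, and $Z_k\subset Y_{X_k}$ for the universal subscheme. Over $\scr X_k$ we have the functors $\mathrm{res}$ of restriction to $Z_k$ and $\mathrm{ext}$ of extension by zero, which are adjoint on both sides. By Lemma \ref{lem:adjoints}(1), the functor $\rho(L)=\alpha^*L\circ\mathrm{ext}$ therefore has the left adjoint $M\mapsto\alpha_\sharp(M\circ\mathrm{res})$ and the right adjoint $M\mapsto\alpha_*(M\circ\mathrm{res})$. The counit and the unit give maps $C_k\to L_k\to C_k'$, whose values on $E$ are
\[ q_{k\sharp}L_k(e_{Z_k}E)\to L_k(E)\to q_{k*}L_k(e_{Z_k}E). \]

Over $X_k\times_XX_k$ there are two universal subschemes $Z'$ and $Z''$, and the composite corresponds to $L_k$ applied to $e_{Z'}E\to E\to e_{Z''}E$. Over the diagonal this is the identity. Over the complement it factors through $L_k(e_{Z'\cap Z''}E)$, which vanishes because $Z'\cap Z''$ has degree less than $k$ there. By (S2), the composite $C_k\to C_k'$ is an equivalence.

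Thus $L_k\simeq C_k\oplus L_{k+1}$, where $L_{k+1}$ is the fiber of the unit. The map $\rho C_k\to\rho L_k$ is split injective, and it is split surjective by a triangle identity. So $\rho L_{k+1}=0$. As a retract of $L_k$, the functor $L_{k+1}$ is also $k$-reduced. Since degrees are locally constant, it is $(k+1)$-reduced.

Finally, $C_k\simeq C_k'$ lies in the image of both adjoints of $\rho$, and $\rho$ kills multireduced functors. We may therefore take $L^\red=L_n$ and $L^\dg=\bigoplus_{k<n}C_k$.

(2) The maps $\iota_Z$ and $\kappa_Z$ respect the splitting, and they vanish for $L^\red$. So degenerate maps have no component in $L^\red(E)$, and maps into $L^\red(E)$ are primitive. The inclusion of $L^\dg(E)$ factors through $\iota_Z$ for the face $\coprod_{k<n}(X_k,Z_k)$, so maps into $L^\dg(E)$ are degenerate. The component of $a:K\to L(E)$ in $C_k'(E)$ is adjoint to a map which factors through $\kappa_{Z_k}\circ q_k^*a$, so it vanishes if $a$ is primitive.

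(3) By (2), the equivalence $K'\oplus K''\simeq L^\red(E)\oplus L^\dg(E)$ is given by a diagonal matrix.
\end{proof}

\begin{remark}\label{rmk:restrict}
By (2) and (3), the formation of $L^\red$ commutes with restriction to $\Sm_X$ along any $X\to\scr X$.
\end{remark}

\subsection{The definition of cross effects}

\begin{definition}
Let $F$ be a motivic functor. We put
\[ \cro_nF=(F\circ\nabla)^\red\in\Fun_{B_n}(\SH^{\ul n},\SH)\qquad\text{and}\qquad\partial_nF=\cro_nF(\1)\in\SH(B_n). \]
We write $\Poly_{\le n}$ for the full subcategory of continuous motivic functors with $\cro_mF=0$ for all $m>n$. An object $F\in\Poly_{\le n}$ is \emph{$n$-homogeneous} if $\Map(F,F')\simeq*$ for all $F'\in\Poly_{\le n-1}$.
\end{definition}

The functor $\cro_n$ is exact and preserves colimits, so $\Poly_{\le n}$ is a stable subcategory closed under colimits. Since $N_A$ is multireduced, \eqref{eq:adj} becomes
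\begin{equation}\label{eq:adj-cr}
\Map(D_A,F)\simeq\Map(N_A,\cro_nF).
\end{equation}

\begin{proposition}\label{prop:decomposition}
Let $F$ be a motivic functor, $p:Y\to X$ a finite étale map of degree $m$, and $E\in\SH(Y)$. Let $q_k:X_k\to X$ and $Z_k$ be as above. Then the maps $e_{Z_k}E\to E_{X_k}$ induce an equivalence
\[ \bigoplus_{k=0}^mq_{k\sharp}\,\cro_kF(E|_{Z_k})\xrightarrow{\ \simeq\ }F(p_\sharp E). \]
\end{proposition}
\begin{proof}
Apply the proof of Proposition \ref{prop:split} to the $m$-variable functor $L=F\circ\nabla$. It gives
\[ L(E)\simeq\bigoplus_{k=0}^mq_{k\sharp}L_k(e_{Z_k}E). \]
After base change, it remains to consider a clopen $Z\subset Y$ such that $z:Z\to X$ has degree $k$, and to identify the summand $L_k(e_ZE)$ of $L(e_ZE)=F(z_\sharp(E|_Z))$ with $\cro_kF(E|_Z)$.

We use Proposition \ref{prop:split}(3) for the cover $z$. The inclusion of $L_k(e_ZE)$ is primitive, because $L_k$ is $k$-reduced. Its complement is $\bigoplus_{j<k}q_{j\sharp}L_j(e_{Z_j\cap Z}E)$. The inclusion of this complement is degenerate, because each $Z_j\cap Z$ is a face of $z$.
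\end{proof}

For $m=1$ this says $F(E)\simeq F(0)\oplus\cro_1F(E)$. In particular the functors in $\Poly_{\le0}$ are constant.

\subsection{Cross effects of extended powers}

\begin{proposition}\label{prop:cr-D}
Let $A\in\SH(B_n)$. Then $\cro_mD_A=0$ for $m>n$, and $\eta$ induces an equivalence $N_A\simeq\cro_nD_A$.
\end{proposition}
\begin{proof}
We check this at a cover $p:Y\to X$ of degree $m\ge n$. By Remark \ref{rmk:restrict} we may assume that $X=S$, and work with $m$-variable functors over the map $S\to B_m$ which classifies $p$.

Let $\scr H(V)$ be the groupoid of pairs consisting of a cover $w:W\to V$ of degree $n$ and an $S$-morphism $\phi:W\to Y$. Let $M:\SH^{\ul m}\to\SH$ be the $\scr H$-functor
\[ M(E)=A_w\wedge w_\otimes\phi_V^*E,\qquad E\in\SH(Y_V), \]
where $\phi_V:W\to Y_V$ is induced by $\phi$. The forgetful map $\gamma:\scr H\to B_n$ is finite étale, with fiber $R_w(W\times_SY)$ over $w$. By base change and (S3), we have $\gamma_\sharp M\simeq N_A\circ\Delta\circ p_\sharp$. Hence
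\[ D_A\circ p_\sharp\simeq(\scr H\to S)_\sharp M. \]

Let $\scr H'\subset\scr H$ be the locus where $\phi_V$ is surjective, and $\scr H''$ the locus where it is surjective over no point of $V$. These are complementary clopen subpresheaves. So
\[ D_A\circ p_\sharp\simeq(\scr H'\to S)_\sharp M\oplus(\scr H''\to S)_\sharp M. \]
Over $\scr H''$, the image $Z$ of $\phi_V$ is a face and $M\simeq M\circ e_Z$. The functor $e_Z$ is self-adjoint. For multireduced $L$ we therefore have
\[ \Map((\scr H''\to S)_\sharp M,L)\simeq\Map(M\circ e_Z,L|_{\scr H''})\simeq\Map(M,L|_{\scr H''}\circ e_Z)\simeq*. \]
Thus the second summand has zero multireduced part.

If $m>n$, then $\scr H'$ has no sections over nonempty schemes, and the first summand vanishes. If $m=n$, then the point $(p,\id)$ gives an equivalence $S\simeq\scr H'$. The first summand is then $A_p\wedge p_\otimes$. Its inclusion is induced by the unit $E\to p^*p_\sharp E$, followed by the inclusion of the term indexed by $p$ into the colimit defining $D_A$. This composite is $\eta$.
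\end{proof}

\section{A universal property of the norm}\label{sec:norm}
In this section all $n$-variable functors are over $B_n$. We first show that on pointed schemes, the norm is the multireduced part of a corepresentable functor.

\begin{lemma}\label{lem:unstable}
Let $L:\Sm_+^{\ul n}\to\SH$ be multireduced. Evaluation at $\1$ is an equivalence
\[ \Map(N_A\Sigma^\infty,L)\simeq\Map(A,L(\1)). \]
The transformation corresponding to $\phi:A\to L(\1)$ is given on $U_+\in\Sm_{Y+}$ by the map $N_A(\Sigma^\infty U_+)\simeq r_\sharp r^*A\to L(U_+)$ adjoint to
\[ r^*A\xrightarrow{\phi}L(\1_R)\xrightarrow{s}L((U_+)_R). \]
\end{lemma}
\begin{proof}
Lemma \ref{lem:yoneda} provides a functor $H_A$ which corepresents $L\mapsto\Map(A,L(\1))$ on all $n$-variable functors. The identity of $A$ gives a map $H_A\to N_A\Sigma^\infty$. It factors through a map $c:H_A^\red\to N_A\Sigma^\infty$, and we must show that $c$ is an equivalence.

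Write $R_p(U\amalg Y)=R\amalg V$, and let $t:V\to X$ be the structure map. Then
\[ H_A(U_+)=r_\sharp r^*A\oplus t_\sharp t^*A. \]
Over $V$, the tautological map $x:\1_V\to(U_+)_V$ meets the base point in every fiber. So $Z=x^{-1}(U_V)$ is a face, and $x$ factors through $e_Z(U_+)$. By Lemma \ref{lem:yoneda} applied to the identity of $H_A$, the inclusion of $t_\sharp t^*A$ is adjoint to a map which factors through $H_A(x)$. This inclusion is therefore degenerate.

It follows from Proposition \ref{prop:split}(2) that $r_\sharp r^*A\to H_A^\red(U_+)$ is split surjective. Its composite with $c$ is the equivalence of (S3), smashed with $A$. Hence both maps are equivalences. The last assertion follows from the corresponding formula in Lemma \ref{lem:yoneda}.
\end{proof}

Now let $L:\SH^{\ul n}\to\SH$ be multireduced. For each $j\ge0$, the identity of $L(T^{-j})$ corresponds by Lemma \ref{lem:unstable} to a transformation
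\begin{equation}\label{eq:theta}
\theta_j:N_{L(T^{-j})}\Sigma^\infty\to L\Sigma^{\infty-j}
\end{equation}
of functors on $\Sm_+^{\ul n}$.

\begin{proposition}\label{prop:norm}
Let $A\in\SH(B_n)$, and let $L:\SH^{\ul n}\to\SH$ be a multireduced functor whose components preserve sifted colimits.
\begin{enumerate}
\item There are natural equivalences
\[ \Map(N_A,L)\simeq\lim_j\Map(N_A\Sigma^{\infty-j},L\Sigma^{\infty-j})\simeq\lim_j\Map\big(A\wedge N(T^{-j}),L(T^{-j})\big). \]
In the middle we use functors on $\Spc_*^{\ul n}$, and the transition maps are precomposition with $T\wedge\ph$. The second equivalence holds termwise and is given by evaluation at $\1$.
\item The functor $A\mapsto N_A$ is fully faithful.
\item If every $\theta_j$ is an equivalence, then $L\simeq N_{L(\1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The first equivalence is Lemma \ref{lem:restriction}(2). By Lemma \ref{lem:restriction}(1), we may compute each term on $\Sm_+^{\ul n}$. Since norms are symmetric monoidal, we have $N_A\Sigma^{\infty-j}\simeq N_{A\wedge N(T^{-j})}\Sigma^\infty$. Now apply Lemma \ref{lem:unstable}.

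(2) Consider $\Lambda_j:A\mapsto N_A\Sigma^{\infty-j}$, with values in functors on $\Spc_*^{\ul n}$. By (1), evaluation at $\1$ is fully faithful on the essential image $\scr I_j$ of $\Lambda_j$. Its composite with $\Lambda_j$ is smashing with the invertible object $N(T^{-j})$. So each $\Lambda_j$ is an equivalence $\SH(B_n)\simeq\scr I_j$. These are compatible with the transition functors, whence $\SH(B_n)\simeq\lim_j\scr I_j$. By Lemma \ref{lem:restriction}(2), this limit is a full subcategory of $\Fun_{B_n}(\SH^{\ul n},\SH)$.

(3) By Lemma \ref{lem:restriction}(1), each $\theta_j$ extends to an equivalence of functors on $\Spc_*^{\ul n}$. Hence $L\Sigma^{\infty-j}\in\scr I_j$ for all $j$, so $L$ lies in $\lim_j\scr I_j$. Thus $L\simeq N_A$ for some $A$, and evaluating at $\1$ identifies $A$.
\end{proof}

\section{The classification of homogeneous functors}\label{sec:class}

\subsection{The top cross effect}
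The main step is to show that the top cross effect of a polynomial functor is a multiple of the norm.

\begin{proposition}\label{prop:top}
If $F\in\Poly_{\le n}$, then $\cro_nF\simeq N_{\partial_nF}$.
\end{proposition}
\begin{proof}
Put $L=\cro_nF$. It is a retract of $F\circ\nabla$, so its components preserve sifted colimits. By Proposition \ref{prop:norm}(3), it suffices to show that $\theta_j(U_+)$ is an equivalence for every cover $p:Y\to X$ of degree $n$, every smooth $g:U\to Y$ and every $j$. With $E=T^{-j}\in\SH(U)$, this is the map
\begin{equation}\label{eq:assembly}
r_\sharp L(s^*E)\to L(g_\sharp E)
\end{equation}
induced by $s^*E\to(g_\sharp E)_R$.

\emph{Step 1: $g$ is finite étale.} We may assume that $pg$ has constant degree. Apply Proposition \ref{prop:decomposition} to $pg$. As the cross effects above degree $n$ vanish, we get
\[ F(p_\sharp g_\sharp E)\simeq\bigoplus_{k\le n}q_{k\sharp}\,\cro_kF(E|_{Z_k}), \]
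where now $X_k$ classifies clopen subschemes $Z_k$ of $U$ of degree $k$. Consider the clopen locus in $\coprod_{k\le n}X_k$ over which $Z_k$ surjects onto $Y$. On it we have $k=n$, and $Z_n$ is the image of a section of $g$. So this locus is $R=R_pU$. Let $V$ be its complement. Accordingly we can write
\[ F(p_\sharp g_\sharp E)\simeq r_\sharp L(s^*E)\oplus K''. \]
We apply Proposition \ref{prop:split}(3) to the cover $p$ and the object $g_\sharp E$.

Over $V$, the image $Z$ of $Z_k$ in $Y_V$ is a face of $p$, and $g_\sharp e_{Z_k}E\to(g_\sharp E)_V$ factors through $e_Zg_\sharp E$. So the inclusion of $K''$ is degenerate.

Next let $(V',Z')$ be any face of $p$. Over $R\times_XV'$, the composite
\[ g_\sharp e_{Z_n}E\to g_\sharp E\to e_{Z'}g_\sharp E \]
factors through the projection to $g_\sharp e_{Z_n\cap g^{-1}Z'}E$. The subscheme $Z_n\cap g^{-1}Z'$ is a face of the cover $Z_n$. After applying $Fp_\sharp$, the composite thus vanishes on the summand $\cro_nF(E|_{Z_n})$. By base change and adjunction, the inclusion of $r_\sharp L(s^*E)$ is primitive.

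Hence $r_\sharp L(s^*E)\to F(p_\sharp g_\sharp E)\to L(g_\sharp E)$ is an equivalence. By naturality of the projection $F\circ\nabla\to L$, this composite is \eqref{eq:assembly}.

\emph{Step 2: $g$ is arbitrary.} View $U$ as a smooth $X$-scheme, and let $I_U$ be as in Example \ref{ex:resolution}. Each $W\in I_U(V)$ maps to $Y_V$ through $U_V$. This map is finite étale, since $W$ and $Y_V$ are both finite étale over $V$. The objects $W_+\in\Sm_{Y_V+}$ thus form a diagram in $\Sm_+^{\ul n}$, with a cocone to $U_+$. By Example \ref{ex:resolution}, each functor $\nabla\Sigma^{\infty-i}$, $i\ge0$, takes this cocone to a motivic colimit cocone over $X$.

The target of $\theta_j$ is a retract of $F\nabla\Sigma^{\infty-j}$. By Proposition \ref{prop:cr-D}, its source is a retract of $D_A\nabla\Sigma^\infty$ with $A=L(T^{-j})$. Both $F$ and $D_A$ are continuous (Proposition \ref{prop:continuous}), and $I_U$ is sifted. So the source and the target of $\theta_j$ take our cocone to motivic colimit cocones. Therefore $\theta_j(U_+)$ is the motivic colimit of the maps $\theta_j(W_+)$, which are equivalences by Step 1.
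\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item The functor $\SH(B_n)\to\Poly_{\le n}$, $A\mapsto D_A$, is fully faithful and left adjoint to $\partial_n$.
\item For $F\in\Poly_{\le n}$, the cofiber $P_{n-1}F$ of the counit $D_{\partial_nF}\to F$ lies in $\Poly_{\le n-1}$. The functor $P_{n-1}$ is left adjoint to the inclusion $\Poly_{\le n-1}\subset\Poly_{\le n}$.
\item The essential image of $A\mapsto D_A$ consists of the $n$-homogeneous functors.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We have $D_A\in\Poly_{\le n}$ by Propositions \ref{prop:continuous} and \ref{prop:cr-D}. For $F\in\Poly_{\le n}$, the equivalence \eqref{eq:adj-cr} and evaluation at $\1$ give natural maps
\[ \Map(D_A,F)\simeq\Map(N_A,\cro_nF)\to\Map(A,\partial_nF). \]
The second is an equivalence by Propositions \ref{prop:top} and \ref{prop:norm}(2). The unit $A\to\partial_nD_A$ is the value of $\eta$ on $\1$, which is an equivalence by Proposition \ref{prop:cr-D}.

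(2) The cofiber lies in $\Poly_{\le n}$, and $\partial_nP_{n-1}F=0$ by (1). So $\cro_nP_{n-1}F=0$ by Proposition \ref{prop:top}. For $F'\in\Poly_{\le n-1}$ we have $\Map(D_A,F')\simeq*$ for all $A$, by (1). Hence $\Map(P_{n-1}F,F')\simeq\Map(F,F')$.

(3) We have just seen that $D_A$ is $n$-homogeneous. If $F$ is $n$-homogeneous, then $P_{n-1}F=0$ by (2), so the counit is an equivalence.
\end{proof}

Iterating (2), every polynomial functor has a finite tower which ends in a constant functor and whose layers are extended powers with coefficients.

\begin{example}\label{ex:exact}
By Example \ref{ex:generalized}, the cofiber of $D_2^\naive\to D_2^\mot$ is $D_A$, where $A_p$ is the cofiber of $(\Sigma^\infty_+Y)_{h\Sigma_2}\to\1$ for a double cover $p:Y\to X$. This vanishes when $p$ splits. By Proposition \ref{prop:decomposition}, the components of $D_A$ then preserve finite sums, and hence all colimits. For $S=\operatorname{Spec}\mathbb R$ and $Y=\operatorname{Spec}\mathbb C$, the real realization of $A_p$ is the sphere spectrum. So $D_A\ne0$ in this case.
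\end{example}

\subsection{Natural transformations}

\begin{proposition}\label{prop:maps}
Let $A\in\SH(B_n)$, and let $F$ be any motivic functor whose components preserve sifted colimits. Then
\[ \Map(D_A,F)\simeq\lim_j\Map_{\SH(B_n)}\big(A\wedge N(T^{-j}),\ \cro_nF(T^{-j})\big). \]
\end{proposition}
\begin{proof}
Combine \eqref{eq:adj-cr} with Proposition \ref{prop:norm}(1).
\end{proof}

\begin{corollary}\label{cor:endos}
Let $H\subset\Sigma_m$ and $K\subset\Sigma_n$ be subgroups. If $m>n$, then $\Map(D_H^\mot,D_K^\mot)\simeq*$. If $m=n$, then
\[ \Map(D_H^\mot,D_K^\mot)\simeq\prod_{HgK\subset\Sigma_n}\Map_{\SH(S)}\big(\Sigma^\infty_+B_\et(H\cap gKg^{-1}),\1\big). \]
\end{corollary}
\begin{proof}
The first claim follows from Example \ref{ex:generalized} and homogeneity. For the second, let $\alpha:B_\et H\to B_n$ and $\alpha':B_\et K\to B_n$ be the canonical finite étale maps. By Theorem \ref{thm:main}, the space in question is $\Map(\alpha_\sharp\1,\alpha'_\sharp\1)$. We have $\alpha'_\sharp\simeq\alpha'_*$ by \cite[Lemma 4.6]{BEH}. By base change, the space is therefore that of endomorphisms of $\1$ over the stack
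\[ B_\et H\times_{B_n}B_\et K\simeq\coprod_{HgK}B_\et(H\cap gKg^{-1}). \]
Finally $\Map_{\SH(\scr X)}(\1,\1)\simeq\Map_{\SH(S)}(\Sigma^\infty_+\scr X,\1)$ for every presheaf $\scr X$.
\end{proof}

\section{The equivariant model}\label{sec:equiv}
We now pass to equivariant motivic spectra, using the setup of \cite[\S6 and Appendix C]{BEH}.

\subsection{Free spectra}
Let $G$ be a finite group acting trivially on $S$. We recall the following from \cite[Lemma 6.10 and Appendix C]{BEH}. The functor $Q\mapsto Q/G$ identifies the category of smooth $S$-schemes with free $G$-action with $\el B_\et G$, and $\SH^G(Q)\simeq\SH(Q/G)$. The colimit of all such $Q$ is $\EE G$. Smashing with $\EE G_+$ is the colocalization onto $\SH^G(S)[\scr F_\triv]$, and $(\ph)/G$ is left adjoint to $\EE G_+\wedge(\ph)^\triv$. By definition $A_{\hh G}=(\EE G_+\wedge A)/G$.

The pullbacks along the maps $f_Q:Q\to S$ have left adjoints $f_{Q\sharp}$, which satisfy base change and the projection formula. Together, these pullbacks give a symmetric monoidal functor
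\[ \beta:\SH^G(S)\to\lim_Q\SH^G(Q)=\SH(B_\et G). \]
Limits of this kind are studied in \cite{KR}. The following comparison is a categorical form of the argument for \cite[Corollary 6.11]{BEH}.

\begin{proposition}\label{prop:free}
The functor $\beta$ restricts to an equivalence $\SH^G(S)[\scr F_\triv]\simeq\SH(B_\et G)$. For $G=\Sigma_n$ there is an equivalence of motivic functors, natural in $A\in\SH^{\Sigma_n}(S)$,
\[ \big(A\wedge(\ph)^{\wedge\ul n}\big)_{\hh\Sigma_n}\simeq D_{\beta A}. \]
\end{proposition}
\begin{proof}
The functor $\beta$ has the left adjoint $\lambda(A)=\colim_Qf_{Q\sharp}A_Q$, which takes values in free spectra. By the projection formula, the counit is $\EE G_+\wedge E\to E$. So $\beta$ is fully faithful on free spectra. For a free $G$-scheme $Q'$, base change gives
\[ f_{Q'}^*\lambda(A)\simeq\colim_Q(Q\times Q'\to Q')_\sharp A_{Q\times Q'}\simeq f_{Q'}^*(\EE G_+)\wedge A_{Q'}\simeq A_{Q'}. \]
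So $\lambda$ is conservative. A conservative functor with a fully faithful right adjoint is an equivalence.

We have $\beta(\EE G_+\wedge E^\triv)\simeq\pi^*E$. Passing to left adjoints gives $(\ph)_{\hh G}\simeq\pi_\sharp\beta$. The enhanced smash power is defined as the norm along the universal cover $[\ul n/\Sigma_n]\to[S/\Sigma_n]$ of the pullback of $E$. Norms commute with base change, so $\beta(E^{\wedge\ul n})\simeq N\Delta E$. Hence
\[ (A\wedge E^{\wedge\ul n})_{\hh\Sigma_n}\simeq\pi_\sharp(\beta A\wedge N\Delta E)=D_{\beta A}(E). \]
The same argument applies over every $X\in\Sm_S$, with $Q$ replaced by $X\times Q$. All the functors and adjunctions used commute with base change in $X$, so we obtain an equivalence of motivic functors.
\end{proof}

Since $\beta(\Sigma^\infty_+\EE\Sigma_n)=\1$, this completes the proof of Theorem \ref{thm:intro}.

\subsection{Quadratic functors}
From now on $G=\Sigma_2$, and $2$ is invertible on $S$. We omit $\triv$ from the notation. Let $\sigma$ be the sign representation and $a:S^0\to T^\sigma$ its Euler class. Then $T^{\wedge\ul2}\simeq T\wedge T^\sigma$, and the diagonal $T\to T^{\wedge\ul2}$ is $T\wedge a$. Let $\widetilde\EE G$ be the cofiber of $\EE G_+\to S^0$. We use the following results of Gepner--Heller and Bachmann.
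\begin{itemize}
\item[(G1)] The fixed point functor $(\ph)^G$ preserves colimits and commutes with $f_\sharp$ for smooth maps $f$ of base schemes. For free $A$, the Adams transformation $A/G\to A^G$ is an equivalence \cite[\S\S4, 6]{GH}.
\item[(G2)] We have $\widetilde\EE G\simeq\colim_jT^{j\sigma}$, the colimit being taken along $a$. Put $\Phi(A)=(\widetilde\EE G\wedge A)^G$. The unit $K\to\Phi(K)$ is an equivalence for $K\in\SH(S)$, and $\Phi(W^G_+)\to\Phi(W_+)$ is an equivalence for every smooth $G$-scheme $W$ \cite[\S\S3, 4]{GH}.
\item[(G3)] The functors $(\ph)^G$ and $\beta$ are jointly conservative \cite[Corollary 1.5 and Example 1.6]{Bachmann}.
\end{itemize}
Call $A$ \emph{geometric} if $\beta A=0$. By (G2) and (G3), the functors $K\mapsto\widetilde\EE G\wedge K$ and $(\ph)^G$ are inverse equivalences between $\SH(S)$ and the geometric objects.

Fixed points commute with base change along all maps in $\Sm_S$. For smooth maps this is formal. For a closed immersion $i$ with open complement $j$, apply $i^*(\ph)^G$ to the localization sequence $j_\sharp j^*A\to A\to i_*i^*A$ of \cite{Hoyois}. The first term becomes zero by (G1), and the last becomes $(i^*A)^G$. A general map is the composite of its graph and a smooth projection.

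Thus $(\ph)^G$ is an $S$-functor. The Adams transformation is a composite of units, counits, and base change and ambidexterity equivalences \cite[\S6.1]{GH}, so it is a transformation of $S$-functors.

\begin{construction}
For $A\in\SH^G(S)$, let $\Psi(A)$ be the motivic functor $E\mapsto(A\wedge E^{\wedge\ul2})^G$. Its components preserve $0$ and sifted colimits, and $\Psi$ is exact.
\end{construction}

\begin{theorem}\label{thm:quadratic}
The functor $\Psi$ is an equivalence from $\SH^G(S)$ to the full subcategory of $\Poly_{\le2}$ on the functors $F$ with $F(0)=0$. It identifies free objects with $2$-homogeneous functors, and geometric objects with $1$-homogeneous functors.
\end{theorem}
\begin{proof}
\emph{Step 1: free objects.} By (G1) and Proposition \ref{prop:free}, we have $\Psi(A)\simeq D_{\beta A}$, naturally in free $A$. By Theorem \ref{thm:main}, $\Psi$ is an equivalence from free objects to $2$-homogeneous functors.

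\emph{Step 2: a computation.} We use \S\ref{sec:norm} with $n=1$. Here $B_1=S$, and $N_K=D_K=K\wedge\ph$ for $K\in\SH(S)$. For any $A'\in\SH^G(S)$, Proposition \ref{prop:norm}(1) gives natural equivalences
\begin{equation}\label{eq:level}
\Map\big(K\wedge\Sigma^{\infty-j},\Psi(A')\Sigma^{\infty-j}\big)\simeq\Map\big(K\wedge T^{-j},\Psi(A')(T^{-j})\big)\simeq\Map(K\wedge T^{j\sigma},A').
\end{equation}
Given $\phi:K\wedge T^{j\sigma}\to A'$, the corresponding transformation is adjoint, on a pointed motivic space $U$, to
\begin{equation}\label{eq:explicit}
\phi\wedge\mathrm{diag}:\ K\wedge T^{-j}\wedge U\to A'\wedge(T^{-j})^{\wedge\ul2}\wedge U^{\wedge\ul2}.
\end{equation}
Here $\mathrm{diag}$ is the equivariant diagonal of \cite[Definition 6.6]{BEH}. Indeed, \eqref{eq:explicit} is a transformation of $S$-functors with the correct value on $U=S^0$.

\emph{Step 3: geometric objects.} Take $A'=\widetilde\EE G\wedge K$, and let $\phi$ be the canonical map. The fixed scheme of $W\times W$ is the diagonal. So by (G2), the transformation \eqref{eq:explicit} gives an equivalence $K\wedge\Sigma^{\infty-j}\simeq\Psi(A')\Sigma^{\infty-j}$ on $\Sm_+$. Hence the maps $\theta_j$ for $\Psi(A')$ are equivalences. Proposition \ref{prop:norm}(3) yields
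\[ \Psi(\widetilde\EE G\wedge K)\simeq K\wedge\ph. \]
Evaluation at $\1$ is an equivalence from $1$-homogeneous functors to $\SH(S)$, and its composite with $\Psi$ is $(\ph)^G$. Hence $\Psi$ is an equivalence from geometric objects to $1$-homogeneous functors.

\emph{Step 4: full faithfulness.} Every object of $\SH^G(S)$ is an extension of a geometric object by a free one. So $\Psi$ takes values in $\Poly_{\le2}$, and it remains to compare maps between objects of the two different kinds. If $A$ is free and $A'$ is geometric, then $\Map(A,A')$ and $\Map(\Psi A,\Psi A')$ are both contractible.

Now let $A=\widetilde\EE G\wedge K$, and let $A'$ be arbitrary. By Step 3 and Proposition \ref{prop:norm}(1), the functor $A'\mapsto\Map(\Psi A,\Psi A')$ is the limit of the tower of corepresentable functors \eqref{eq:level}. It is thus corepresented by the colimit $A^\flat$ of a sequence
\[ K\to K\wedge T^\sigma\to K\wedge T^{2\sigma}\to\cdots. \]
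The transition maps are found by putting $U=T$ in \eqref{eq:explicit}. Since the diagonal of $T$ is $T\wedge a$, they are given by $a$, up to automorphisms of the spheres. By (G2), $A^\flat$ is geometric.

By the Yoneda lemma, the natural map
\[ \Map(A,A')\to\Map(\Psi A,\Psi A')\simeq\Map(A^\flat,A') \]
is induced by a map $A^\flat\to A$. By Step 3, it is an equivalence whenever $A'$ is geometric. As $A$ and $A^\flat$ are both geometric, $A^\flat\to A$ is an equivalence. So the displayed map is an equivalence for all $A'$.

\emph{Step 5: essential surjectivity.} Let $F\in\Poly_{\le2}$ satisfy $F(0)=0$. By Theorem \ref{thm:main}, $F$ is an extension of a $1$-homogeneous functor by a $2$-homogeneous one. Both lie in the image of $\Psi$. This image is closed under extensions, because $\Psi$ is exact and fully faithful.
\end{proof}

\begin{remark}\label{rmk:ops}
For $R\in\SH(S)$, Proposition \ref{prop:maps} gives
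\[ \Map(\id,R\wedge D_2^\mot)\simeq\Map\Big(\1,\ \lim_jR\wedge T^j\wedge D_2^\mot(T^{-j})\Big). \]
By \eqref{eq:explicit} for $A'=\EE G_+\wedge R$, the transition maps are induced by the diagonal of $T$. The limit is therefore the spectrum of operations $\mathrm{Ops}_R$ of \cite[\S4]{BEH2}.
\end{remark}

\appendix
\section{Two lemmas on functors over a presheaf}\label{app}

\subsection{Corepresentable functors}
The following is a form of the parametrized Yoneda lemma. We give a proof, since $\SH$ only has left adjoints along smooth maps.

Let $p:Y\to X$ be a cover of degree $n$ and $U_+\in\Sm_{Y+}$. The scheme $h=R_p(U\amalg Y)$ represents the functor $V\mapsto\mathrm{Hom}(\1_V,(U_+)_V)$ on $X$-schemes. Write $\epsilon:h\to X$ for its structure map, which is smooth, and $x:\1_h\to(U_+)_h$ for the tautological morphism.

\begin{lemma}\label{lem:yoneda}
For $A\in\SH(B_n)$ there is a $B_n$-functor $H_A:\Sm_+^{\ul n}\to\SH$ with $H_A(U_+)=\epsilon_\sharp\epsilon^*A$, together with a natural equivalence
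\[ \Map(H_A,L)\simeq\Map(A,L(\1))\qquad\text{for }L\in\Fun_{B_n}(\Sm_+^{\ul n},\SH). \]
The transformation corresponding to $\phi$ is adjoint, on $U_+$, to $\epsilon^*A\xrightarrow{\phi}L(\1_h)\xrightarrow{x}L((U_+)_h)$.
\end{lemma}
\begin{proof}
Let $\scr E$, $\scr E'$ and $\scr S$ be the cartesian fibrations over $\el B_n$ classified by $\Sm_+^{\ul n}$, by its slice under $\1$, and by $\SH$. Write $u:\scr E'\to\scr E$ and $\pr:\scr E'\to\el B_n$ for the forgetful functors. Since $\id_\1$ is initial in each fiber of $\scr E'$, we have
\[ \Map(A,L(\1))\simeq\Map(A\circ\pr,L\circ u), \]
where the right side consists of transformations lying over the identity.

The universal property of $h$ says that $u$ has the right adjoint $v(X,U_+)=(h,(U_+)_h,x)$, with counit lying over $\epsilon$. The space above is therefore that of transformations $A\circ\pr\circ v\to L$ of functors $\scr E\to\scr S$ which lie over $\epsilon$.

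As $\epsilon$ is smooth, it has the cocartesian lift $\epsilon^*A\to\epsilon_\sharp\epsilon^*A$ in $\scr S$. By relative left Kan extension \cite[\S4.3.2]{HTT}, these lifts assemble to a transformation $A\circ\pr\circ v\to H_A$ which is initial among those lying over $\epsilon$. Finally $H_A$ preserves cartesian edges, by (S1) and because $h$ commutes with base change.
\end{proof}

\subsection{Restriction to pointed schemes}
We use the superscripts $\mathrm{sift}$ and $\mathrm{filt}$ for the full subcategories of functors whose components preserve sifted, respectively filtered, colimits.

\begin{lemma}\label{lem:restriction}
\begin{enumerate}
\item The restriction functor $\Fun^{\mathrm{sift}}_{B_n}(\Spc_*^{\ul n},\SH)\to\Fun_{B_n}(\Sm_+^{\ul n},\SH)$ is fully faithful.
\item The functors $\Sigma^{\infty-j}$ induce an equivalence
\[ \Fun^{\mathrm{filt}}_{B_n}(\SH^{\ul n},\SH)\simeq\lim_j\Fun^{\mathrm{filt}}_{B_n}(\Spc_*^{\ul n},\SH), \]
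where the transition functors are precomposition with $T\wedge\ph$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\infty$-category $\Fun_{B_n}(\scr C,\SH)$ is the limit of the $\infty$-categories $\Fun(\scr C(X),\SH(X'))$, taken over the twisted arrows $X'\to X$ of $\el B_n$ \cite[\S6]{GHN}. Since pullbacks preserve colimits, the same holds with either superscript. So it suffices to prove the statements for functors from $\Spc(Y)_*$ and $\SH(Y)$ to a fixed cocomplete $\infty$-category.

(1) The $\infty$-category $\Spc(Y)_*$ is a localization of the free sifted cocompletion of $\Sm_{Y+}$ \cite[Lemma 2.1]{BH}. The claim follows from \cite[Proposition 5.5.8.15]{HTT}, because precomposition with a localization is fully faithful.

(2) The functors $\Sigma^{\infty-j}$ exhibit $\SH(Y)$ as the colimit, in presentable $\infty$-categories, of the sequence of copies of $\Spc(Y)_*$ along $T\wedge\ph$ \cite[Corollary 2.22]{Robalo}. The $\infty$-category $\Spc(Y)_*$ is compactly generated, and $T\wedge\ph$ preserves compact objects. Hence $\SH(Y)\simeq\mathrm{Ind}(\colim_j\Spc(Y)_*^\omega)$. The claim is the universal property of $\mathrm{Ind}$.
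\end{proof}

\end{document}
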